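\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,amsthm,esint}
\usepackage[letterpaper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Denjoy Families and the Lebesgue Differentiation Theorem]
{Denjoy Families and the Lebesgue Differentiation Theorem for Translation Invariant Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the translation invariant Busemann-Feller bases in $\R^n$ for which the Lebesgue differentiation theorem holds, with no assumption on the shape of the sets. Such a basis differentiates $L^1$ if and only if its sets of small diameter fall into finitely many families satisfying Denjoy's measure-theoretic doubling condition. Without the restriction on diameters, the same condition characterizes the weak type $(1,1)$ of the maximal operator. We also prove that a translation invariant basis of convex sets has the density property for every doubling measure exactly when it differentiates $L^1$. In particular, the strong maximal operator with respect to a measure that is doubling on rectangles can be unbounded on $L^p$ for every finite $p$.
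\end{abstract}

\maketitle

\section{Introduction}

By Lebesgue's theorem, an integrable function on $\R^n$ is almost everywhere the limit of its averages over shrinking cubes. Saks \cite{saks} and Busemann and Feller \cite{bf} found that this is no longer so for rectangles with sides parallel to the axes, where the right class is $L(\log L)^{n-1}$ \cite{jmz}. A basic problem in the theory that grew out of these results, presented in de Guzm\'an's book \cite{guzman}, is to recognize which collections of sets can take the place of cubes. Maximal inequalities can be restated as covering properties in great generality -- see \cite{guzman} and the recent work \cite{hnr} -- but such properties have to be verified on all finite configurations of sets.

Geometric criteria are known for particular classes. Moriy\'on, in an appendix to \cite{guzman}, characterized the bases that differentiate $L^1$ among those invariant under both translations and dilations; see also \cite{oniani}. For bases that are only translation invariant, the closest result to ours is that of Stokolos \cite{sto1,sto2} on rectangles with sides parallel to the axes. Once the sidelengths are rounded to powers of two, weak type $(1,1)$ holds exactly when the number of pairwise incomparable shapes is bounded. Estimates beyond $L^1$ for such rectangles have advanced recently \cite{mart,rey}. There are also results on special sequences of rotated rectangles \cite{dmr,moonens}, and the cone condition of Nagel and Stein \cite{ns} for displaced balls. To our knowledge, the problem has remained open for general translation invariant bases, even those made up of rotated rectangles in the plane.

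Our approach comes from the work of Dafni, Gibara and Lavigne \cite{dgl} on the John-Nirenberg inequality in measure spaces. Following Denjoy \cite{denjoy}, they compare sets by measure and not by diameter, and they control the union of all sets that meet a given one and are not much larger. Collections for which this union is too big, such as rectangles, are handled by splitting them into subfamilies for which it is not. We show that for translation invariant collections these two steps account for every weak type $(1,1)$ inequality.

Throughout, $\cG$ is a nonempty translation invariant collection of nonempty bounded open subsets of $\R^n$, called generators as in \cite{dgl}, and
$$
M_\cG f(x)=\sup_{x\in G\in\cG}\fint_G|f|\,.
$$
We call $\cG$ a Denjoy family with constant $b$ if
\begin{equation}\label{denjoy}
\Big|\bigcup\{G\in\cG: G\cap H\neq\emptyset \text{ and } |G|\le 2|H|\}\Big|\le b|H|\qquad\text{for every }H\in\cG\,.
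\end{equation}
Of the definition in \cite[Section 5]{dgl}, this retains only the measure estimate.

Section 3 contains the proof of the main result:

\begin{theorem}\label{main}
For a translation invariant collection $\cG$ of generators in $\R^n$, the following are equivalent:
\begin{enumerate}
\item[(i)] $M_\cG$ is of weak type $(1,1)$,
\item[(ii)] $\cG$ is a finite union of translation invariant Denjoy families,
\item[(iii)] for some $c>0$, every finite $\mathscr F\subset\cG$ has a pairwise disjoint subcollection of total measure at least $c\,|\bigcup\mathscr F|$.
\end{enumerate}
If \textup{(i)} holds with constant $A$, then at most $A$ families are needed in \textup{(ii)}, and their constant depends only on $A$.
\end{theorem}

In Section 4, we localize this theorem and obtain the solution of the differentiation problem. Write $\cG_r$ for the generators of diameter less than $r$, and call $\cG$ a basis if no $\cG_r$ is empty.

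\begin{theorem}\label{local}
A translation invariant basis $\cG$ differentiates $L^1(\R^n)$ if and only if, for some $r>0$, $\cG_r$ is a finite union of translation invariant Denjoy families.
\end{theorem}

For convex generators, the condition reduces to a test on pairs of shapes -- see Corollary \ref{convex}.

Section 5 concerns averages with respect to other measures. R.~Fefferman \cite{feff} proved that the strong maximal operator with respect to $w\,dx$ is bounded on $L^p(w)$, $p>1$, if $w$ is an $A_\infty$ weight on rectangles, and Jawerth and Torchinsky \cite{jt} weakened this hypothesis. Whether doubling on rectangles is enough is recorded as an open problem by Hagelstein, Luque and Parissis \cite[Section 3]{hlp}. The answer is negative, and in fact doubling suffices only for the bases in Theorem \ref{local}:

\begin{theorem}\label{doubling}
Let $\cG$ be a translation invariant basis of convex sets in $\R^n$.
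\begin{enumerate}
\item[(i)] If $\cG$ differentiates $L^1(\R^n)$, then it differentiates $L^1(\mu)$ for every measure $\mu$ that is doubling on $\cG$.
\item[(ii)] Otherwise, there is a measure $d\mu=w\,dx$, $w\geq1$, doubling on the collection of all convex generators, such that each open cube $Q$ contains sets $E$ with $\mu(E)$ arbitrarily small and
$$
\limsup_{G\to x}\frac{\mu(E\cap G)}{\mu(G)}=1\qquad\text{for almost every }x\in Q\,.
$$
\end{enumerate}
\end{theorem}

The examples in Section 6 apply the criterion to specific bases and show why it takes this form.

\section{Preliminaries}

\subsection{Denjoy families}

All collections of generators, apart from finite ones, are understood to be translation invariant. The notation $G\to x$ means that $x\in G\in\cG$ and $\operatorname{diam}G\to0$. Thus each generator is available at each of its points, which is the Busemann-Feller convention. A basis differentiates $L^1(\mu)$ if, for every $f\in L^1(\mu)$, $\fint_Gf\,d\mu\to f(x)$ as $G\to x$ for $\mu$-almost every $x$.

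We say that $\cG$ has weak type constant $A$ if
\begin{equation}\label{weak}
|\{M_\cG f\ge\lambda\}|\le \frac{A}{\lambda}\|f\|_1\qquad\text{for all }f\in L^1(\R^n),\ \lambda>0\,.
\end{equation}
Necessarily $A\geq1$, and it makes no difference if the open set $\{M_\cG f>\lambda\}$ is used instead.

Denote the union in \eqref{denjoy} by $\Omega(H)$. A translate $t+G$ meets $H$ exactly when $t\in H-G$, so
\begin{equation}\label{omega}
\Omega(H)=\bigcup\{H+G-G: G\in\cG,\ |G|\le2|H|\}\,.
\end{equation}
Here sums and differences of sets are algebraic. The easy part of Theorem \ref{main} is Denjoy's selection.

\begin{lemma}\label{selection}
In Theorem \ref{main}, \textup{(ii)} implies \textup{(iii)} and \textup{(iii)} implies \textup{(i)}.
\end{lemma}

\begin{proof}
Let $\cG$ be a union of $N$ Denjoy families with constant $b$. One of them contains members of $\mathscr F$ whose union has measure at least $|\bigcup\mathscr F|/N$. Go through these in order of decreasing measure, keeping each one that is disjoint from those already kept. Each of them then lies in $\Omega(H)$, formed in that family, for some kept $H$. This gives (iii) with $c=(Nb)^{-1}$.

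Assume (iii). A compact subset of $\{M_\cG f>\lambda\}$ is covered by finitely many generators with $|G|<\lambda^{-1}\int_G|f|$, so its measure is at most $\|f\|_1/(c\lambda)$.
\end{proof}

\subsection{Sums of sets}

For generators $G$ and $H$, set
$$
\rho(G,H)=\frac{|G-H|}{|H|}\,.
$$
This number is at least $1$ and does not change when either set is translated.

\begin{definition}
Two generators are $C$-comparable if $|G-H|\le C\max(|G|,|H|)$, that is, if $\rho(G,H)\le C$ or $\rho(H,G)\le C$.
\end{definition}

We need the continuous forms of Ruzsa's triangle inequality and of the Pl\"unnecke-Ruzsa inequality; see \cite{tv} for both.

\begin{lemma}\label{triangle}
If $X,Y,Z$ are nonempty bounded open sets, then $|X-Z|\,|Y|\le|X-Y|\,|Y-Z|$. Equivalently, $\rho(X,Z)\le\rho(X,Y)\rho(Y,Z)$.
\end{lemma}

\begin{proof}
For $x\in X$ and $z\in Z$, the identity $x-z=(x-y)+(y-z)$, $y\in Y$, shows that $\chi_{X-Y}*\chi_{Y-Z}(x-z)\ge|Y|$. Integrate over $X-Z$.
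\end{proof}

\begin{lemma}\label{plunnecke}
If $X,Y$ are nonempty open sets and $X$ is bounded, then $|Y+Y-Y|\le|X+Y|^3/|X|^2$.
\end{lemma}

\begin{proof}
For nonempty finite subsets of an abelian group, with cardinality in place of measure, this is a case of the Pl\"unnecke-Ruzsa inequality \cite{petridis,tv}. Suppose $X$ and $Y$ are finite unions of open cubes, and let $X_\delta,Y_\delta$ be their intersections with $\delta\Z^n$. A sum of lattice boxes is a lattice box, so $\delta^n$ times the cardinalities of $X_\delta$, $X_\delta+Y_\delta$ and $Y_\delta+Y_\delta-Y_\delta$ tend to $|X|$, $|X+Y|$ and $|Y+Y-Y|$ as $\delta\to0$. This proves the inequality for such sets. The general case follows by exhausting $X$ and $Y$ from within.
\end{proof}

\subsection{Random functions}

Random functions are always taken to be jointly measurable. We use Poisson processes on $\R^n$ only through two standard facts. If $\cP$ has intensity $\nu$, then the number of its points in a set $S$ of finite measure has the Poisson distribution with mean $\nu|S|$, and the numbers of points in $S$ and $S'$ have covariance $\nu|S\cap S'|$.

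\begin{lemma}\label{variance}
Let $f_1,\dots,f_m$ be independent nonnegative random functions with $\E f_l(x)=1$ for all $x$, and put $c_l(x,y)=\E[f_l(x)f_l(y)]-1$. Suppose that $|c_l|\le B$ and $\fint_G\fint_G|c_l|\le\eta$ for each $l$. Then $\fint_Gf_1\cdots f_m$ has mean $1$ and variance at most $m(1+B)^m\eta$.
\end{lemma}

\begin{proof}
By independence, the mean is $1$ and the variance is $\fint_G\fint_G\big(\prod_l(1+c_l)-1\big)$. The integrand is at most $(1+B)^m\sum_l|c_l|$.
\end{proof}

\section{Weak Type $(1,1)$ and Denjoy Families}

We now prove that (i) implies (ii) in Theorem \ref{main}. The alternative between many incomparable shapes and finitely many chains follows Stokolos' treatment of rectangles \cite{sto1,sto2}. For general sets there are three difficulties: incomparable sets have no product structure from which to build a test function, comparability is not transitive, and pairwise comparability does not by itself give \eqref{denjoy}. We address them in this order.

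\subsection{Incomparable generators}

Under \eqref{weak}, $\rho(G,H)$ measures how much of $G$ can be covered by one translate of $H$.

\begin{lemma}\label{overlap}
If $\cG$ has weak type constant $A$, then for all $G,H\in\cG$ we have $|G-G|\le A|G|$ and
\begin{equation}\label{twosided}
\frac{1}{\rho(G,H)}\le\max_{t\in\R^n}\frac{|G\cap(t+H)|}{|G|}\le\frac{A^2}{\rho(G,H)}\,.
\end{equation}
\end{lemma}

\begin{proof}
A compact set $K\subset G-G$ is covered by finitely many translates $G-g$ with $g\in G$. All of them contain some small ball $B$ about the origin. Hence $M_\cG\chi_B\ge|B|/|G|$ on $K$, and \eqref{weak} gives $|K|\le A|G|$.

The function $t\mapsto|G\cap(t+H)|$ is continuous, vanishes off $G-H$, and has integral $|G||H|$. This gives the lower bound in \eqref{twosided}. If $Y=G\cap(t+H)$ is nonempty, then by Lemma \ref{triangle},
$$
|G-H|\,|Y|\le|G-Y|\,|Y-H|\le|G-G|\,|H-H|\le A^2|G||H|\,,
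$$
which is the upper bound.
\end{proof}

The test function in the next proof is a product of independent factors. Each factor is large on whole translates of one generator and averages out on translates of the others. Poisson families of translates were used by Lindenstrauss \cite{lind} to prove a maximal inequality; here they give a lower bound.

\begin{proposition}\label{width}
Suppose $\cG$ has weak type constant $A$, and let $N=\lfloor A\rfloor+1$. There is a $C_0$, depending only on $A$, such that among any $N$ generators two are $C_0$-comparable.
\end{proposition}

\begin{proof}
Since $N>A$, we can fix first $q\in(0,1)$ small and then $C_0$ large so that
\begin{equation}\label{choice}
N(1-q)\Big(e^{-Nq}-\frac{V}{q^2}\Big)>A\,,\qquad\text{where}\quad V=N\Big(1+\frac1q\Big)^N\frac{A^2}{qC_0}\,.
\end{equation}
Assume that $G_1,\dots,G_N\in\cG$ satisfy $\rho(G_k,G_l)>C_0$ whenever $k\ne l$. Let $\cP_1,\dots,\cP_N$ be independent Poisson processes with intensities $q/|G_1|,\dots,q/|G_N|$, and set
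$$
f_l=\frac1q\sum_{z\in\cP_l}\chi_{z+G_l}\,,\qquad f=f_1\cdots f_N\,.
$$
As $qf_l(x)$ counts the points of $\cP_l$ in $x-G_l$, we have $\E f_l(x)=\E f(x)=1$ and
$$
0\le c_l(x,y)=\frac{|(x-G_l)\cap(y-G_l)|}{q|G_l|}\le\frac1q\,.
$$
If $G$ is a translate of $G_k$ and $l\ne k$, then \eqref{twosided} gives, for every $y$,
$$
\fint_Gc_l(x,y)\,dx=\frac1{q|G_l|}\int_{y-G_l}\frac{|G\cap(z+G_l)|}{|G|}\,dz\le\frac{A^2}{qC_0}\,.
$$
By Lemma \ref{variance} and Chebyshev's inequality, each fixed translate $G$ of $G_k$ therefore satisfies
\begin{equation}\label{cheb}
\Prob\Big(\fint_G\prod_{l\ne k}f_l<1-q\Big)\le\frac{V}{q^2}\,.
\end{equation}

Let $W$ be the union of those sets $z+G_k$, with $1\le k\le N$ and $z\in\cP_k$, on which the mean of $f$ is at least $(1-q)/q$. Fix $x\in\R^n$. The numbers $n_k=qf_k(x)$ are independent Poisson variables with mean $q$, so the events
$$
B_k=\{n_k=1\text{ and }n_l=0\text{ for all }l\ne k\}
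$$
are disjoint and have probability $qe^{-Nq}$ each. When $n_k=1$, there is a unique $z_k\in\cP_k$ with $x\in z_k+G_k$. Let $B_k'$ be the event that $n_k=1$ and the mean of $\prod_{l\ne k}f_l$ on $z_k+G_k$ is less than $1-q$. Conditioning on $\cP_k$ and using \eqref{cheb}, we get $\Prob(B_k')\le qV/q^2$. Since $f_k\ge1/q$ on $z_k+G_k$, the event $B_k\setminus B_k'$ implies $x\in W$. Thus
\begin{equation}\label{lower}
\Prob(x\in W)\ge Nq\Big(e^{-Nq}-\frac V{q^2}\Big)\,.
\end{equation}

On the other hand, let $D$ be the largest diameter of the $G_k$. The maximal function of $f\chi_{B(0,R+D)}$ is at least $(1-q)/q$ on $W\cap B(0,R)$. Applying \eqref{weak} and taking expectations,
$$
\E\,|W\cap B(0,R)|\le\frac{Aq}{1-q}\,|B(0,R+D)|\,.
$$
For large $R$, this and \eqref{lower} contradict \eqref{choice}.
\end{proof}

\subsection{Finite chains}

We use Dilworth's theorem \cite{dilworth}: a partially ordered set, finite or infinite, that has no $N+1$ pairwise incomparable elements is a union of $N$ totally ordered subsets. To obtain a partial order we join generators by finite chains, and then show that only short chains are needed.

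\begin{lemma}\label{chains}
Suppose that $|G-G|\le C|G|$ for all $G\in\cG$, and that among any $N+1$ generators two are $C$-comparable. Then $\cG$ is a union of at most $N$ translation invariant collections, in each of which any two generators are $C^{2N}$-comparable.
\end{lemma}

\begin{proof}
Choose one generator from each translation class, and fix a strict total order $\prec$ on these representatives such that $G\prec H$ implies $|G|\le|H|$. Write $G\rightsquigarrow H$ if $G\prec H$ and the two are $C$-comparable; then $\rho(G,H)\le C$. Say that $G$ precedes $H$ if there is a chain
$$
G=G_0\rightsquigarrow G_1\rightsquigarrow\dots\rightsquigarrow G_m=H\,,\qquad m\ge1\,.
$$
This is a strict partial order, and among any $N+1$ representatives one precedes another. Dilworth's theorem splits the representatives into at most $N$ totally ordered sets.

Let $G$ precede $H$, and take a chain with $m$ minimal. If $m\ge2N$, then two of $G_0,G_2,\dots,G_{2N}$ are $C$-comparable, and joining them directly shortens the chain. Hence $m<2N$, and Lemma \ref{triangle} gives $\rho(G,H)\le C^{2N}$. Also $\rho(G,G)\le C$ by hypothesis. Adding all translates to each of the totally ordered sets gives the required collections.
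\end{proof}

\subsection{Proof of Theorem \ref{main}}

A second application of the weak type inequality turns a bound for pairs into a bound for the whole union $\Omega(H)$.

\begin{proposition}\label{pairstounion}
If $\cG$ has weak type constant $A$ and any two of its generators are $C$-comparable, then $\cG$ is a Denjoy family with constant $(2CA^2)^3$.
\end{proposition}

\begin{proof}
Fix $H\in\cG$, and let $U$ be the union of all $G\in\cG$ with $|G\cap H|\ge|G|/(2C)$. This is an open set containing $H$. For such a $G$ and any $h\in H$, at least a proportion $1/(2C)$ of the generator $G-h$ lies in $H-H$. Thus $M_\cG\chi_{H-H}\ge1/(2C)$ on $U-H$, and so
$$
|U-H|\le2CA\,|H-H|\le2CA^2|H|\,.
$$
If $G\in\cG$ and $|G|\le2|H|$, then $\rho(G,H)\le2C$. By \eqref{twosided}, some translate of $G$ is contained in $U$, whence $G-G\subset U-U$. It follows from \eqref{omega} that $\Omega(H)\subset U+U-U$. Lemma \ref{plunnecke}, with $X=-H$ and $Y=U$, gives $|\Omega(H)|\le(2CA^2)^3|H|$.
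\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cG$ have weak type constant $A$. By Lemma \ref{overlap} and Proposition \ref{width}, the hypotheses of Lemma \ref{chains} hold with $N=\lfloor A\rfloor$ and $C=\max(A,C_0)$. Each resulting collection inherits \eqref{weak}, so by Proposition \ref{pairstounion} it is a Denjoy family with constant $(2C^{2N}A^2)^3$. The other implications are in Lemma \ref{selection}.
\end{proof}

\section{Differentiation of $L^1$}

\subsection{Proof of Theorem \ref{local}}

The passage between convergence and weak type is Stein's method of random translations \cite{stein}. We include the argument in the form needed here.

\begin{proof}[Proof of Theorem \ref{local}]
If $\cG_r$ is a finite union of Denjoy families, then $M_{\cG_r}$ is of weak type $(1,1)$. Differentiation of $L^1$ follows by the usual approximation with continuous functions.

Suppose there is no such $r$. By Theorem \ref{main}, for each $j\in\N$ there are a Borel function $f_j\ge0$ and a bounded open set $W_j\subset\{M_{\cG_{1/j}}f_j>1\}$ with $|W_j|>4^j\|f_j\|_1$. Let $\cP_j$ be a Poisson process of intensity $j/|W_j|$, and put
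$$
F(x)=\sum_{j=1}^\infty j\sum_{z\in\cP_j}f_j(x-z)\,.
$$
Then $\E F(x)\le\sum_j j^24^{-j}$, so $f(x)=e^{-|x|}F(x)$ is almost surely integrable. Each $x$ lies outside $\cP_j+W_j$ with probability $e^{-j}$, and $M_{\cG_{1/j}}F>j$ on $\cP_j+W_j$. By the Borel-Cantelli lemma and Fubini's theorem, almost surely $\limsup_{G\to x}\fint_Gf=\infty$ for almost every $x$.
\end{proof}

\subsection{Convex generators}

For convex sets, $\rho$ is controlled by inclusion. Recall the Rogers-Shephard inequality \cite{rs}, which gives $|H-H|\le4^n|H|$ for convex $H$.

\begin{lemma}\label{inclusion}
If $G$ and $H$ are convex generators, then $G-G\subset\rho(G,H)(H-H)$. Conversely, $G-G\subset C(H-H)$ implies $\rho(G,H)\le4^n(C+1)^n$.
\end{lemma}

\begin{proof}
Let $v=g-g'\ne0$ with $g,g'\in G$. Let $h$ be the supremum of the lengths of the chords of $H$ parallel to $v$, and $a$ the $(n-1)$-dimensional measure of the projection of $H$ onto $v^\perp$, with $a=1$ if $n=1$. Then $|H|\le ha$, while
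$$
|G-H|\ge\big|[g',g]-H\big|=|H|+|v|a\,.
$$
Hence $\rho(G,H)>|v|/h$, and so $v/\rho(G,H)\in H-H$. For the converse, note that $G-H$ lies in a translate of $(G-G)+(H-H)\subset(C+1)(H-H)$.
\end{proof}

\begin{corollary}\label{convex}
Let $\cG$ consist of convex sets. Then $M_\cG$ is of weak type $(1,1)$ if and only if there are $N$ and $C$ such that any $N$ generators include two, $G$ and $H$, with $G-G\subset C(H-H)$. In that case, for some $t>0$, $\cG$ is a finite union of collections in each of which
\begin{equation}\label{engulf}
\Omega(H)\subset H+t(H-H)\qquad\text{for every }H\,.
\end{equation}
\end{corollary}

\begin{proof}
The condition is necessary by Proposition \ref{width} and Lemma \ref{inclusion}. If it holds, then Lemmas \ref{inclusion} and \ref{chains} split $\cG$ into finitely many collections of pairwise $C'$-comparable generators, for some $C'$. Within one of them, $|G|\le2|H|$ implies $\rho(G,H)\le2C'$, hence $G-G\subset2C'(H-H)$. This gives \eqref{engulf}, and therefore \eqref{denjoy}. Lemma \ref{selection} completes the proof.
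\end{proof}

\section{Doubling Measures and the Density Property}

A Radon measure $\mu$ is doubling on a collection $\cG$ of convex generators if for each $t>0$ there is a $C_t$ with
$$
0<\mu\big(G+t(G-G)\big)\le C_t\,\mu(G)\qquad\text{for every }G\in\cG\,.
$$
For a rectangle, $G+t(G-G)$ is the concentric dilate by $1+2t$, so this is the usual notion. To prove Theorem \ref{doubling}, we repeat the construction of Proposition \ref{width} with factors whose product is a doubling weight.

\subsection{Flat weights}

\begin{definition}
A Borel function $w:\R^n\to[0,\infty]$ is $\eps$-flat if, for all $x,v\in\R^n$,
$$
\int_0^1w(x+tv)\,dt\le e^\eps\int_{-1}^0w(x+tv)\,dt\,.
$$
\end{definition}

This property is preserved, with the same $\eps$, by countable sums with nonnegative coefficients and by composition with affine maps between spaces of any dimensions.

Suppose $w\ge1$ is $\eps$-flat and locally integrable, and let $d\mu=w\,dx$. By Fubini's theorem,
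\begin{equation}\label{adjacent}
\mu(P\pm v)\le e^\eps\mu(P)
\end{equation}
for every parallelepiped $P$ and each of its edge vectors $v$. Iterating, $\mu$ is doubling on parallelepipeds. By John's ellipsoid theorem, every convex generator lies between a parallelepiped and its concentric dilate by $n^{3/2}$. Hence $\mu$ is doubling on all convex generators.

The next lemma imitates independent random signs by flat weights. It is a Riesz product construction, and the device of replacing one martingale jump by many small steps at separated frequencies is borrowed from the remodeling technique of Bourgain and Nazarov; see \cite{kt}.

\begin{lemma}\label{signs}
Let $d\in\N$ and $\eps,\delta\in(0,1)$. There are real trigonometric polynomials $u_1,\dots,u_d$ of period $1$ such that
\begin{enumerate}
\item[(i)] $|u_i|<1$, $\int_0^1u_i=0$, $\int_0^1u_i^2\ge1-\delta$, and $|\widehat{u_i}(k)|\le\delta$ for all $k\in\Z$; and,
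\item[(ii)] for each $\sigma\in\{-1,1\}^d$, the function $\prod_i(1+\sigma_iu_i(x_i))$ is $\eps$-flat on $\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0<\tau\le\min(\delta,1/4)$ with $\big(\frac{1+2\tau}{1-2\tau}\big)^{d^2}\le e^{\eps/2}$. Define trigonometric polynomials $X_m(\theta_1,\dots,\theta_m)$ by
$$
X_0=0\,,\qquad X_m=X_{m-1}+\tau(1-X_{m-1}^2)\cos2\pi\theta_m\,.
$$
Then
\begin{equation}\label{factor}
1\pm X_m=(1\pm X_{m-1})\big(1\pm\tau(1\mp X_{m-1})\cos2\pi\theta_m\big)\,,
\end{equation}
so $|X_m|<1$ by induction. The increments $X_m-X_{m-1}$ are bounded by $\tau$ and have disjoint spectra, none containing $0$. Thus $X_m$ has mean zero and Fourier coefficients of modulus at most $\tau$. The mean $e_m$ of $X_m^2$ satisfies $e_m-e_{m-1}\ge\frac{\tau^2}2(1-e_{m-1})^2$, so we can fix $L$ with $e_L\ge1-\delta$. For a large integer $\Lambda$, put
$$
\lambda_{i,m}=\Lambda^{3^{(i-1)L+m}}\,,\qquad u_i(t)=X_L(\lambda_{i,1}t,\dots,\lambda_{i,L}t)\,.
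$$
If $\Lambda$ is large enough, distinct frequencies of $X_L$ give distinct nonzero frequencies of $u_i$, and (i) follows.

To prove (ii), restrict the product to a segment $x+tv$, $|t|\le1$. By \eqref{factor}, it is a product of $dL$ factors
$$
\phi_{i,m}(t)=1+a_{i,m}(t)\cos2\pi\lambda_{i,m}(x_i+tv_i)\,,\qquad|a_{i,m}|\le2\tau\,.
$$
Call $\omega_{i,m}=\lambda_{i,m}|v_i|$ the frequency of $\phi_{i,m}$. With constants depending only on $d$, $\tau$ and $L$, we have $\phi_{i,m}'=O(\omega_{i,m})$ and $a_{i,m}'=O(\omega_{i,m}/\Lambda)$.

For each $i$, at most one $\omega_{i,m}$ lies in $(\Lambda^{-1},\Lambda)$; discard that factor. The numbers $3^{k'}-3^k$, $k'>k\ge1$, are distinct multiples of $3$. Hence, for each $i<j$ with $v_iv_j\neq0$, at most one of the ratios $\omega_{j,m'}/\omega_{i,m}$ lies in $(\Lambda^{-1},\Lambda)$; discard one of the two factors involved. At most $d^2$ factors have been discarded. Each remaining one is either slow, with frequency at most $\Lambda^{-1}$, or fast, with frequency at least $\Lambda$. Any two fast frequencies differ by a ratio of at least $\Lambda$.

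Let $I$ be $[0,1]$ or $[-1,0]$, and integrate the product of the remaining factors over $I$. Replacing the fast factor of highest frequency $\omega$ by $1$ changes the integral by a term
$$
\int_Ih(t)\cos(2\pi\omega t+\beta)\,dt\,,\qquad h=O(1)\,,\quad h'=O(\omega/\Lambda)\,.
$$
Integration by parts shows that this is $O(1/\Lambda)$. We remove all the fast factors in this way, one at a time. The product of the slow factors is within $O(1/\Lambda)$ of its value $p$ at $t=0$, and $p\ge2^{-dL}$. So the integral is $p(1+O(1/\Lambda))$ for both choices of $I$. Restoring the discarded factors multiplies the ratio of the two integrals by at most $e^{\eps/2}$. Hence (ii) holds for large $\Lambda$.
\end{proof}

\begin{proposition}\label{block}
Let $\cG$ be a collection of convex generators for which $M_\cG$ is not of weak type $(1,1)$. Let $\eps\in(0,1)$, $J,s\in\N$ and $N=2^{J+1}s$. There are $G_1,\dots,G_N\in\cG$ containing the origin and a random $\eps$-flat function $F$ such that $0\le F\le2^{JN}$ and, for every $x$,
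$$
\E F(x)=1\,,\qquad\Prob\Big(\max_k\fint_{x+G_k}F<2^{J-2}\Big)\le2e^{-s}\,.
$$
\end{proposition}

\begin{proof}
Apply Lemma \ref{signs} with $d=JN(N-1)$ and with a small $\delta$, to be chosen in terms of $n$, $J$ and $s$ only. Label the polynomials $u_{klj}$, where $1\le k,l\le N$, $k\ne l$ and $1\le j\le J$. Let $C=2JN\max\|u_{klj}'\|_\infty$. By Corollary \ref{convex}, there are generators $G_1,\dots,G_N$, which we translate to contain the origin, with $G_l-G_l\not\subset C(G_k-G_k)$ for all $k\ne l$. Separating a point of the first set from the second, we find vectors $\xi_{kl}$ with
\begin{equation}\label{widths}
\sup_{v\in G_l-G_l}\xi_{kl}\cdot v=1\,,\qquad\sup_{v\in G_k-G_k}\xi_{kl}\cdot v\le\frac1C\,.
\end{equation}
Take independent phases $\beta_{klj}$, uniformly distributed in $[0,1]$, and set
$$
U_{kj}(x)=\prod_{l\ne k}u_{klj}(\xi_{kl}\cdot x+\beta_{klj})\,,\qquad f_k=\prod_{j=1}^J(1+U_{kj})\,,\qquad F=f_1\cdots f_N\,.
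$$
The $U_{kj}$ are independent with mean zero, so $\E f_k(x)=\E F(x)=1$, and clearly $0\le F\le2^{JN}$. Moreover, $F$ is obtained by substituting the $d$ functions $u_{klj}(\xi_{kl}\cdot x+\beta_{klj})$ into a polynomial $T$ that is affine in each variable and nonnegative on $\{-1,1\}^d$. Since
$$
T(y)=2^{-d}\sum_{\sigma\in\{-1,1\}^d}T(\sigma)\prod_i(1+\sigma_iy_i)\,,
$$
Lemma \ref{signs} shows that $F$ is $\eps$-flat.

First, we show that the factors $f_l$, $l\ne k$, average out on $x+G_k$. The autocorrelation $\gamma_{lkj}(t)=\int_0^1u_{lkj}(\beta+t)u_{lkj}(\beta)\,d\beta$ is bounded by $1$, and by Parseval's identity,
$$
\int_0^1|\gamma_{lkj}|\le\Big(\sum_{m\in\Z}|\widehat{u_{lkj}}(m)|^4\Big)^{1/2}\le\delta\,.
$$
In the notation of Lemma \ref{variance}, $1+c_l(y,z)=\prod_j\big(1+\prod_{i\ne l}\gamma_{lij}(\xi_{li}\cdot(y-z))\big)$. Thus $|c_l|\le2^J$ and
$$
|c_l(y,z)|\le2^J\sum_{j=1}^J\big|\gamma_{lkj}(\xi_{lk}\cdot(y-z))\big|\,.
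$$
If $y$ is uniformly distributed in $x+G_k$, then by \eqref{widths}, $\xi_{lk}\cdot y$ ranges over an interval of length $1$. Its density is at most $n$, because a convex body contains the two cones joining any section to the extreme points on either side. So the double mean of $|c_l|$ on $x+G_k$ is at most $2^JJn\delta$. By Lemma \ref{variance} and Chebyshev's inequality, for small $\delta$ we have
\begin{equation}\label{others}
\fint_{x+G_k}\prod_{l\ne k}f_l\ge\frac12\qquad\text{for all }k
\end{equation}
with probability at least $1-e^{-s}$.

Next, we find a large factor. The variable $U_{kj}(x)$ lies in $[-1,1]$, has mean zero, and has second moment at least $(1-\delta)^N$. As $\delta\to0$, any such distribution approaches the uniform one on $\{-1,1\}$. So for small $\delta$, $U_{kj}(x)\ge1-\frac1{2J}$ with probability at least $2^{-1-1/J}$. By independence, there is a $k$ for which this holds for all $j$, except with probability at most $(1-2^{-J-1})^N\le e^{-s}$. For that $k$, \eqref{widths} and the choice of $C$ give $U_{kj}\ge1-\frac1J$ throughout $x+G_k$. Hence $f_k\ge(2-\frac1J)^J\ge2^{J-1}$ there. Together with \eqref{others}, this proves the proposition.
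\end{proof}

\subsection{Proof of Theorem \ref{doubling}}

Summing these functions gives a version of Saks' theorem for doubling weights.

\begin{theorem}\label{saksflat}
Let $\cG$ be a basis of convex sets that does not differentiate $L^1(\R^n)$. Let $\eps\in(0,1)$, and let $\psi:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing, with $\psi(u)=o(\log u/\log\log u)$ as $u\to\infty$. There is an $\eps$-flat weight $w\ge1$ such that $w\psi(w)$ is locally integrable and
$$
\limsup_{G\to x}\fint_Gw=\infty\qquad\text{for almost every }x\,.
$$
\end{theorem}

\begin{proof}
None of the operators $M_{\cG_{1/s}}$ is of weak type $(1,1)$. For fixed $s$ and $N=2^{J+1}s$, the hypothesis on $\psi$ gives $\psi(2^{JN})=o(2^J)$ as $J\to\infty$. Choose $J=J(s)$ so that
\begin{equation}\label{J}
s\,2^{s+1-J}\psi(2^{JN})\le2^{-s}\,.
\end{equation}
Let $F_s$ be given by Proposition \ref{block} for $\cG_{1/s}$, and set
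$$
g_s=s\,2^{-J(s)}F_s\,,\qquad w=1+\sum_{s=1}^\infty g_s\,.
$$
Then $w$ is $\eps$-flat and $w\le\max(2,\sup_s2^{s+1}g_s)$. Write $\Phi(u)=u\psi(u)$. By \eqref{J}, $2^{s+1}g_s\le2^{JN}$, and consequently $\E\,\Phi(2^{s+1}g_s(x))\le2^{-s}$. Therefore $\E\,\Phi(w(x))\le\Phi(2)+1$, and $\Phi(w)$ is almost surely locally integrable.

For each $x$, with probability at least $1-2e^{-s}$, the mean of $w$ is at least $s/4$ on one of the sets $x+G_k\in\cG_{1/s}$ supplied by the proposition. By the Borel-Cantelli lemma and Fubini's theorem, almost every realization of $w$ has the stated properties.
\end{proof}

In particular, a convex basis that fails to differentiate $L^1$ also fails to differentiate $L(\log L)^\alpha$ for every $\alpha<1$. For rectangles with sides parallel to the axes, Stokolos \cite{sto1} reaches every $\psi(u)=o(\log u)$ in the plane, without the flatness requirement. We do not know whether the factor $\log\log u$ is needed for general convex sets.

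\begin{proof}[Proof of Theorem \ref{doubling}]
If $\cG$ differentiates $L^1(\R^n)$, then by Theorems \ref{local} and \ref{main} and Corollary \ref{convex}, some $\cG_r$ is a finite union of collections satisfying \eqref{engulf}. In each of them, $\mu(\Omega(H))\le C_t\mu(H)$. The selection in Lemma \ref{selection}, still ordered by Lebesgue measure, shows that the maximal operator of $\cG_r$ with respect to $\mu$ is of weak type $(1,1)$ for $\mu$. Continuous functions are dense in $L^1(\mu)$, so (i) follows.

For (ii), take $w$ from Theorem \ref{saksflat} and let $E=\{x\in Q:w(x)>\lambda\}$. Then $\mu(E)\to0$ as $\lambda\to\infty$, while for $G\subset Q$,
$$
\frac{\mu(G\setminus E)}{\mu(G)}\le\lambda\Big(\fint_Gw\Big)^{-1}.
$$
The right side has lower limit $0$ as $G\to x$ for almost every $x\in Q$.
\end{proof}

\section{Examples}

\subsection{Rectangles}

We start by showing that the number of families in Theorem \ref{main} is of the right order.

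\begin{example}\label{number}
For $1\le i\le N$, let $\cG^i$ consist of the translates of $(0,t)\times(0,t^i)$, $0<t<1$. Each $\cG^i$ is a Denjoy family with constant $25$, so their union $\cG$ has weak type constant $25N$. Choose $G_i\in\cG^i$ of area $a$. For $i\ne j$, we have $|G_i-G_j|/a\to\infty$ as $a\to0$. By \eqref{omega}, two generators of area $a$ in one Denjoy family satisfy $|G-H|\le ba$. Hence $\cG$ is not a union of fewer than $N$ Denjoy families.
\end{example}

\begin{example}
Let $\cG$ be the basis of all rectangles in $\R^n$, $n\ge2$, with sides parallel to the axes. It does not differentiate $L^1$. For the measure $\mu$ and the sets $E$ of Theorem \ref{doubling}, the strong maximal function of $\chi_E$ with respect to $\mu$ equals $1$ almost everywhere on $Q$. This operator is therefore not of weak type $(p,p)$ for any finite $p$, even on characteristic functions. By \eqref{adjacent}, this happens although congruent rectangles sharing a face have measures within a factor $e^\eps$ of each other.
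\end{example}

\begin{example}
Let $0<\alpha\le\beta$, and let $G_j\subset\R^2$ be a rectangle of length $\ell_j=2^{-\alpha j}$ and width $h_j=2^{-\beta j}$ whose long side makes an angle $2^{-j}$ with the horizontal. Writing $\varphi=|2^{-j}-2^{-k}|$, the inclusion $G_j-G_j\subset C(G_k-G_k)$ means that
$$
\ell_j\cos\varphi+h_j\sin\varphi\le C\ell_k\qquad\text{and}\qquad\ell_j\sin\varphi+h_j\cos\varphi\le Ch_k\,.
$$
If $\beta\le\alpha+1$, both hold with $C=2$ whenever $j\ge k$. If $\beta>\alpha+1$, fix $N$ and $C$ and consider the indices $m^2+im$, $1\le i\le N$. For large $m$, the first inequality fails when $j<k$ and the second fails when $j>k$. By Corollary \ref{convex} and Theorems \ref{main} and \ref{local}, the translates of the $G_j$ differentiate $L^1$ if and only if $\beta\le\alpha+1$.
\end{example}

\subsection{Sets that are not convex}

Without convexity, a test on pairs of generators is not enough.

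\begin{example}
Let $\cG$ consist of the translates of $G_j=(0,r_j)\cup(t_j,t_j+r_j)\subset\R$, where $0<r_j\le t_j$ and $r_{j+1}\le r_j/3$. Any two generators are $4$-comparable. By Proposition \ref{pairstounion}, $M_\cG$ is of weak type $(1,1)$ exactly when $\cG$ is itself a Denjoy family. If $T_k=\bigcup_{j\ge k}(t_j,t_j+r_k)$, then \eqref{omega} gives $|T_k|\le|\Omega(G_k)|\le18|T_k|$. So the criterion is $\sup_k|T_k|/r_k<\infty$, a form of the Nagel-Stein cone condition \cite{ns}. For $r_j=2^{-2^j}$, it holds when $t_j=\sqrt{r_j}$ and fails when $t_j=1/j$.
\end{example}

The last example shows that the Busemann-Feller convention cannot be dropped.

\begin{example}
Let $G_j=(-2^{-j},2^{-j})\cup D_j$, where $D_j$ is a bounded open set of measure at most $4^{-j}$ containing the points $i2^{1-j}$, $1\le i\le j$. The centred operator $\sup_j\fint_{x+G_j}|f|$ is bounded by the Hardy-Littlewood maximal function plus the convolution of $|f|$ with the integrable kernel $\sum_j2^j\chi_{-D_j}$. It is therefore of weak type $(1,1)$. However, $|G_j-G_j|/|G_j|\to\infty$, so the translates of the $G_j$ do not form a finite union of Denjoy families.
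\end{example}

\end{document}
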